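\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cl}{C^{\mathrm{lift}}}

\title[Rigidity and liftable centralizer under a two-valued roof]
{Rigidity and liftable centralizer of special flows under a two-valued roof: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Conze and Lema\'nczyk on special flows over rotations under a roof with jumps at $0$ and $1/2$. Every case in which the liftable centralizer is trivial is obtained from one inequality for a Fourier coefficient.
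\end{abstract}

\tableofcontents

\section*{\bf Introduction}

\noindent{\bf The special flows}

Let $\mu$ be Lebesgue measure on $\T=\R/\Z$ and let $Tx=x+\alpha$, where $\alpha=[0;a_1,a_2,\ldots]$ is irrational, with convergents $p_n/q_n$. For a function $h$ on $\T$, put
$$\Delta_th(x)=h(x+t)-h(x),\qquad h^{(N)}(x)=\sum_{0\le j<N}h(x+j\alpha),$$
and $h^{(-N)}(x)=-h^{(N)}(x-N\alpha)$ for $N>0$. Fix $a,b>0$ with $a-b=2$. The roof $f$ equals $a$ on $[0,\frac12[$ and $b$ on $[\frac12,1[$. Thus
$$f=c+F,\qquad c=\tfrac12(a+b),\qquad F=1_{[0,\frac12[}-1_{[\frac12,1[}.$$
The special flow $T^f=(T_t)_{t\in\R}$ acts on $X^f=\{(x,s):0\le s<f(x)\}$ by
$$T_t(x,s)=(x+j\alpha,\ s+t-f^{(j)}(x))\quad\text{if }f^{(j)}(x)\le s+t<f^{(j+1)}(x).$$
It is free, and it is ergodic for the normalized Lebesgue measure $\mu^f$. It is {\em rigid} if $T_{t_k}\to\Id$ strongly in $L^2$ for some $t_k\to\infty$. We then call $(t_k)$ a sequence of {\em rigidity times}.

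\medskip
\noindent{\bf Centralizer and liftable centralizer}

The {\em centralizer} $C(T^f)$ is the group of automorphisms of $(X^f,\mu^f)$ commuting with every $T_t$. The automorphisms commuting with $T$ are the rotations. The rotation by $\beta$ lifts to an element of $C(T^f)$ each time that the equation
\begin{equation}\label{eq}
f(x+\beta)-f(x)=g(x+\alpha)-g(x)\quad\text{a.e.}
\end{equation}
has a measurable solution $g:\T\to\R$ (see Section~\ref{s:lift}). These lifts form the {\em liftable centralizer} $\Cl(T^f)$. It is called {\em trivial} if it equals $\{T_t:t\in\R\}$.

\medskip
\noindent{\bf Main result}

We prove the main theorem of \cite{CL}, keeping the numbering of its parts.

\begin{thm}[Conze and Lema\'nczyk]\label{main}\

\noindent 1) Let $(a_n)$ be bounded.

1a) The flow $T^f$ has Ratner's property, the group $C(T^f)/\{T_t:t\in\R\}$ is at most countable, and $T^f$ is not rigid.

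1b) $\Cl(T^f)$ is trivial.

\noindent 2) Let $(a_n)$ be unbounded.

2a) The flow $T^f$ is rigid.

2b) If all $q_{n_k}$ are even and $a_{n_k+1}\to\infty$, then $T^f$ is rigid along this subsequence, with rigidity times $cq_{n_k}$, and $\Cl(T^f)/\{T_t:t\in\R\}$ is uncountable.

2c) If all but finitely many $q_n$ are odd, then \eqref{eq} has a measurable solution only for $\beta\in\Z\alpha+\Z$. Equivalently, $\Cl(T^f)$ is trivial.

2d) The conclusion of 2c) holds whenever $a_{n+1}$ is bounded on the set of $n$ for which $q_n$ is even.
\end{thm}

In 2b) we have written out the factor $c=\int f\,d\mu$, which converts a number of returns to the base into a time of the flow. It is implicit in the statement in \cite{CL} and appears in the proof there. The standing assumption $a/b\notin\Q+\Q\alpha$ of \cite{CL} will not be needed.

\medskip
\noindent{\bf Earlier work and method}

The only earlier proof known to us is that of \cite{CL}, and most of it concerns 1b), 2c) and 2d). Part 1b) is deduced there from an ergodicity criterion for step cocycles. Part 2c) splits into two cases, one treated by essential values and the other by locating the discontinuities of the ergodic sums. Part 2d) needs two further propositions, one of them for $\beta\in\Q\alpha+\Q$.

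Here the three parts follow together from the inequality
$$|\widehat H(m)|\le\mu(H\ne0)\,\|H\|_\infty,\qquad H=\Delta_{1/2m}\Delta_\beta F^{(N)}.$$
Equation \eqref{eq} makes $\mu(H\neq0)$ small, uniformly in $N$. For suitable $m$ and $N$, the same arithmetic quantity $u_n$ bounds $|\widehat H(m)|$ from below and $\|H\|_\infty$ from above. This gives $u_n\le o(1)(1+u_n)$, hence $u_n\to0$, and then $\beta\in\Z\alpha+\Z$. Fourier coefficients at the denominators, sums of length comparable to $q_{n+1}$, and the criterion of Kraaikamp and Liardet \cite{KrLi} all occur in \cite{CL}, in separate steps. What we add is the second difference and its upper bound, which make the study of the discontinuities and the case distinctions on $\beta$ unnecessary. We do not recover the additional results of \cite{CL} on ergodicity and regularity of the cocycles.

Part 2a) is proved in \cite{CL} by iterating weak limits of Markov operators, following Ryzhikov. We keep his idea of taking differences of times, but replace the operators and the iteration by the remark that two out of three signs must agree. The series used for 2b) is the known one, see \cite{LM} and the appendix of \cite{CL}. Part 1a) is quoted in \cite{CL} from Fr\k{a}czek, Lema\'nczyk and Lesigne \cite{FLL} and from Kanigowski and Lema\'nczyk \cite{KaLe}. We prove it as well, by their methods, which become short for this roof. Apart from elementary facts, the only result used without proof is the maximal ergodic inequality.

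Sections~\ref{s:lift} and~\ref{s:prelim} contain notation and elementary lemmas. Part 1a) is proved in Section~\ref{s:ratner}, parts 2a) and 2b) in Section~\ref{s:rigid}, and parts 1b), 2c) and 2d) in Section~\ref{s:cob}. These three sections are independent of one another.

\section{\bf Lifts and a distance on the centralizer}\label{s:lift}

For $(x,s)\in\T\times\R$, set $\pi(x,s)=T_s(x,0)$. Then $\pi$ is the identity on $X^f$, and
\begin{equation}\label{pi}
T_t\pi(x,s)=\pi(x,s+t),\qquad \pi(x,s+f^{(j)}(x))=\pi(x+j\alpha,s).
\end{equation}
The lift attached to a solution of \eqref{eq} is
$$W_{\beta,g}\,\pi(x,s)=\pi(x+\beta,s-g(x)).$$
Equation \eqref{eq} says precisely that this formula is compatible with the second relation in \eqref{pi}.

\begin{lem}\label{l:lift}
The lift $W_{\beta,g}$ belongs to the flow if and only if $\beta\in\Z\alpha+\Z$. If \eqref{eq} is solvable for uncountably many $\beta$, then $\Cl(T^f)/\{T_t:t\in\R\}$ is uncountable.
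\end{lem}

\begin{proof}
The flow preserves the class of $x$ modulo $\Z\alpha+\Z$, and $W_{\beta,g}$ translates it by $\beta$. This gives the necessity and the second assertion. If $\beta=k\alpha$ mod~$1$, then $f^{(k)}$ solves \eqref{eq}. By ergodicity of $T$, we have $g=f^{(k)}-t$ for a constant $t$, and \eqref{pi} gives $W_{\beta,g}=T_t$.
\end{proof}

Write $\|\cdot\|$ for the distance to $\Z$. We use the following distances on $X^f$ and on $C(T^f)$:
$$D((x,s),(y,s'))=\|x-y\|+|s-s'|,\qquad d(V,W)=\int D(Vz,Wz)\,d\mu^f(z).$$
The metric $d$ is bounded and right invariant. It is separable, because $L^1(\mu^f)$ is. Moreover $d(W_k,\Id)\to0$ if and only if $W_k\to\Id$ strongly: test on uniformly continuous functions in one direction, and on the functions $e^{2\pi ix}$ and $s$ in the other. Put $\rho(t)=d(T_t,\Id)$. Then
\begin{equation}\label{rho}
|\rho(t)-\rho(t')|\le d(T_t,T_{t'})=\rho(t-t'),\qquad \lim_{t\to0}\rho(t)=0,
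\end{equation}
and $T^f$ is rigid if and only if $\liminf_{t\to\infty}\rho(t)=0$.

\section{\bf Preliminaries}\label{s:prelim}

\noindent{\bf Continued fractions}

Both $(p_n)$ and $(q_n)$ satisfy the recurrence $r_{n+1}=a_{n+1}r_n+r_{n-1}$, and $p_nq_{n-1}-p_{n-1}q_n=\pm1$. In particular, two consecutive denominators are never both even. The numbers $q_n\alpha-p_n$ alternate in sign, and
\begin{equation}\label{cf}
|q_n\alpha-p_n|<\frac1{q_{n+1}},\qquad \|j\alpha\|>\frac1{2q_n}\quad\text{for }0<|j|<q_n.
\end{equation}
For $\beta\in\R$, put
$$u_n=u_n(\beta)=\frac{q_{n+1}}{q_n}\,\|q_n\beta\|.$$
The next lemma is a weak form of the criterion of \cite{KrLi}.

\begin{lem}\label{l:KL}
If $u_n\to0$, then $\beta\in\Z\alpha+\Z$.
\end{lem}

\begin{proof}
Let $r_n$ be an integer nearest to $q_n\beta$. The integer $r_{n+1}-a_{n+1}r_n-r_{n-1}$ has modulus at most $u_{n+1}+u_n+u_{n-1}$, so it is $0$ for $n>n_0$. Since the determinant above is $\pm1$, there are integers $k,l$ such that $r_n=kp_n+lq_n$ for $n=n_0$ and $n=n_0+1$. The recurrence extends this to all $n\ge n_0$. Dividing by $q_n$ and letting $n\to\infty$, we get $\beta=k\alpha+l$.
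\end{proof}

\noindent{\bf Ergodic sums of $F$}

For $|t|\le\frac12$, the function $\Delta_tF$ equals $\pm2$ on two arcs $I$ and $I+\frac12$ of length $|t|$, and vanishes elsewhere.

\begin{lem}\label{l:osc}
If $0\le N\le q_n$ and $t\in\R$, then $\|\Delta_tF^{(N)}\|_\infty\le4+8q_n|t|$.
\end{lem}

\begin{proof}
We may assume $|t|\le\frac12$. By \eqref{cf}, each of the two arcs contains at most $1+2q_n|t|$ of the points $x+j\alpha$, $0\le j<N$.
\end{proof}

Let $\chi_n(x)=\sum_{0\le j<q_n}F(x+j/q_n)$. Counting the points $x+j/q_n$ in each half of the circle, we see that $\chi_n=0$ if $q_n$ is even, and that $\chi_n$ takes only the values $\pm1$ if $q_n$ is odd.

\begin{lem}\label{l:chi}
For $m\ge1$, we have $\mu(F^{(mq_n)}\ne m\chi_n)\le m^2/a_{n+1}$.
\end{lem}

\begin{proof}
We have $m\chi_n(x)=\sum_{0\le j<mq_n}F(x+jp_n/q_n)$. By \eqref{cf}, the $j$-th term differs from $F(x+j\alpha)$ on a set of measure at most $2j/(q_nq_{n+1})$. These measures add up to at most $m^2q_n/q_{n+1}$.
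\end{proof}

\section{\bf Bounded partial quotients, proof of part 1a)}\label{s:ratner}

We use Ratner's property in the form given in \cite{FLL,KaLe}, which goes back to \cite{Ra}. Let $P\subset\R\setminus\{0\}$ be finite. The flow has property $R(t_0,P)$ if, for all $\eps>0$ and $N\in\N$, there are $\kappa=\kappa(\eps)>0$, $\delta>0$ and a set $Z$ with $\mu^f(Z)>1-\eps$ such that the following holds. Whenever $z,z'\in Z$ lie on different orbits and $D(z,z')<\delta$, there are $p\in P$ and integers $M,L\ge N$ with $L\ge\kappa M$ and
$$\#\{n\in\Z\cap[M,M+L]:\ D(T_{nt_0}z,T_{nt_0+p}z')<\eps\}>(1-\eps)L.$$
{\em Ratner's property} means that, for some $P$, this holds for uncountably many $t_0$. We prove it for $P=\{-2,2\}$ and every $t_0>0$.

In this section $A=1+\sup_na_n$ is finite, so that $q_{n+1}\le Aq_n$. By \eqref{cf}, $\|j\alpha\|\ge1/(2Aj)$ for all $j\ge1$. Put
$$\kappa=\frac b{256A^2a},\qquad E_\delta=\{(x,s)\in X^f:\ s<\delta\text{ or }s\ge f(x)-\delta\}.$$
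Note that $\mu^f(E_\delta)\le2\delta$.

\begin{lem}\label{l:shear}
Given $t_0>0$ and $N\ge1$, the following holds for all small $\delta>0$. If $z=(x,s)$ and $z'=(y,s')$ satisfy $x\ne y$ and $D(z,z')<\delta$, then there are $p=\pm2$ and integers $M,L\ge N$ with $L\ge\kappa M$ such that
$$D(T_{nt_0}z,T_{nt_0+p}z')<\delta\quad\text{whenever }M\le n\le M+L\text{ and }T_{nt_0}z\notin E_\delta.$$
\end{lem}

\begin{proof}
Let $t=\|x-y\|$. We have $f(x+j\alpha)\ne f(y+j\alpha)$ exactly when $x+j\alpha\in I\cup(I+\frac12)$, where $I$ is an arc of length $t$. Let $j_1<j_2$ be the first two such $j\ge0$.

Since $\|2(j_2-j_1)\alpha\|\le2t$, we have $j_2-j_1\ge1/(8At)$. Let $q_k$ be the first denominator exceeding $2/t$. By \eqref{cf}, any $q_k$ consecutive points of an orbit leave gaps shorter than $2/q_k$, so one of them is in $I$. Hence $j_2<2q_k\le4A/t$.

Consider the times $v$ at which $T_vz=(x+j\alpha,h)$ with $j_1<j<j_2$. They form an interval $J\subset[0,4Aa/t]$, of length at least $b/(16At)$ if $\delta$ is small. For these $j$, the difference $f^{(j)}(y)-f^{(j)}(x)$ is a constant $p=\pm2$, and $f(y+j\alpha)=f(x+j\alpha)$. So, if $v\in J$ and $T_vz\notin E_\delta$, then \eqref{pi} gives
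$$T_{v+p}z'=(y+j\alpha,\ h+s'-s),$$
which is at distance $D(z,z')$ from $T_vz$.

The midpoint $U$ of $J$ satisfies $U\ge b/(32A\delta)$ and $[U,(1+2\kappa)U[\ \subset J$. For small $\delta$, the integers $M=\lceil U/t_0\rceil$ and $L=\lceil\kappa M\rceil$ are therefore at least $N$, and $[Mt_0,(M+L)t_0]\subset J$.
\end{proof}

For a measurable $E\subset X^f$ and $0<\eps<1$, let $Z(E,\eps)$ be the set of $z$ such that $\sum_{0\le n<K}1_E(T_{nt_0}z)\le\eps\kappa K/3$ for all $K\ge1$. The maximal ergodic inequality gives
\begin{equation}\label{max}
\mu^f(Z(E,\eps))\ge1-\frac{3\mu^f(E)}{\eps\kappa}.
\end{equation}
Let $z\in Z(E,\eps)$. Taking $K=1$ shows that $z\notin E$. Taking $K=M+L+1\le3L/\kappa$, with $M,L$ as in Lemma~\ref{l:shear}, shows that $T_{nt_0}z\in E$ for at most $\eps L$ integers $n\in[M,M+L]$.

\begin{proof}[Proof of 1a)]
Property $R(t_0,\{-2,2\})$ follows from Lemma~\ref{l:shear} and \eqref{max}, with $Z=Z(E_\delta,\eps)$ and any sufficiently small $\delta<\eps^2\kappa/6$.

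Next, the maps $T_{\pm2}$ either change the height by $2$ or move the base point by $j\alpha$ with $0<|j|\le1+2/b$. So there is $\sigma>0$ such that $D(w,T_{\pm2}w)\ge\sigma$ for all $w\in X^f$. Take $t_0=N=1$, and fix $\delta<\min(\sigma/2,\kappa/18)$ for which Lemma~\ref{l:shear} holds. We claim that
\begin{equation}\label{open}
W\in C(T^f),\ d(W,\Id)<\delta^2\quad\Longrightarrow\quad W=T_\tau\text{ for some }|\tau|<\delta.
\end{equation}
The set $E=E_\delta\cup\{w:D(w,Ww)\ge\delta\}$ has measure at most $3\delta$, so $Z(E,\frac12)$ has positive measure. Take $z$ in this set, outside the null set where $WT_nz\neq T_nWz$ for some $n\in\N$. Then $z'=Wz$ satisfies $D(z,z')<\delta$.

Suppose that $z$ and $z'$ have different base points. The interval $[M,M+L]$ of Lemma~\ref{l:shear} contains an $n$ with $T_nz\notin E$. Then both $T_{n+p}z'$ and $T_nz'=WT_nz$ are within $\delta$ of $T_nz$, which contradicts $2\delta<\sigma$.

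Therefore $Wz=T_{\tau(z)}z$ with $|\tau(z)|<\delta$ on a set of positive measure. Put $\tau(z)=\infty$ when no such number exists. The function $\tau$ is well defined because the flow is free, and it is invariant because $W$ commutes with the flow. By ergodicity it is constant, which proves \eqref{open}.

By \eqref{open}, distinct cosets of the flow in $C(T^f)$ are at distance at least $\delta^2$. By separability, there are at most countably many of them. Also $\rho(t)\ge\delta^2$ for $|t|\ge\delta$, so $T^f$ is not rigid.
\end{proof}

\section{\bf Unbounded partial quotients, proof of parts 2a), 2b)}\label{s:rigid}

The first lemma is a pointwise version of the weak limit formula of \cite{FL} used in \cite{CL}.

\begin{lem}\label{l:limit}
Fix $m\ge1$. Along any sequence of indices $n$ with $a_{n+1}\to\infty$,
$$\int D\big(T_{mcq_n}(x,s),\ T_{-m\chi_n(x)}(x,s)\big)\,d\mu^f(x,s)\to0.$$
\end{lem}

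\begin{proof}
By \eqref{pi}, $T_{mcq_n}(x,s)=\pi(x+mq_n\alpha,\ s-F^{(mq_n)}(x))$. By Lemma~\ref{l:chi}, we may replace $F^{(mq_n)}$ by $m\chi_n$ outside a set whose measure tends to $0$. If $x\notin\Z\alpha+\frac12\Z$, each $f^{(j)}$ is constant near $x$. Hence $\pi(x+mq_n\alpha,v)\to\pi(x,v)$ for each of the three values $v=s$, $s+m$, $s-m$. Bounded convergence concludes the proof.
\end{proof}

\begin{proof}[Proof of 2b)]
Here $\chi_{n_k}=0$, so Lemma~\ref{l:limit} with $m=1$ gives $T_{cq_{n_k}}\to\Id$.

By Lemma~\ref{l:chi}, we can extract from $(q_{n_k})$ a sequence $(Q_k)$ such that
$$\mu(F^{(Q_k)}\ne0)\le2^{-k},\qquad\|Q_{k+1}\alpha\|\le\tfrac13\|Q_k\alpha\|.$$
For $\omega\in\{0,1\}^\N$, let $N_K=\sum_{k\le K}\omega_kQ_k$. By the second inequality, $N_K\alpha$ converges in $\T$ to a point $\beta$, and different $\omega$ give different $\beta$. We have
$$F^{(N_K)}(x)-F^{(N_{K-1})}(x)=\omega_KF^{(Q_K)}(x+N_{K-1}\alpha).$$
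By the first inequality and the Borel--Cantelli lemma, $F^{(N_K)}$ converges a.e.\ to a finite function $g$. Passing to the limit in measure in $\Delta_{N_K\alpha}F=\Delta_\alpha F^{(N_K)}$ gives \eqref{eq}. It remains to apply Lemma~\ref{l:lift}.
\end{proof}

\begin{proof}[Proof of 2a)]
In view of 2b), we may assume that there are $n_1<n_2<\cdots$ with $q_{n_i}$ odd and $a_{n_i+1}\to\infty$. Passing to a subsequence, we may also assume that $r_i=cq_{n_i}$ converges modulo $2$. Let $\lambda=\liminf_{k\to\infty}\rho(2k)$, where $k$ runs through the integers. This number is finite.

Fix an integer $m\ge1$. By Lemma~\ref{l:limit}, as $j,l\to\infty$,
$$\rho(m(r_l-r_j))=d(T_{mr_l},T_{mr_j})=\int_{\{\chi_{n_j}(x)\ne\chi_{n_l}(x)\}}D(T_mz,T_{-m}z)\,d\mu^f(z)+o(1),$$
where $z=(x,s)$. Add these equalities over the three pairs $j<l$ in $\{i,i+1,i+2\}$. At each point two of the three signs agree, so the point is counted at most twice. The sum is thus at most $2\rho(2m)+o(1)$. For one of the three pairs, the time $t_i=m(r_l-r_j)$ therefore satisfies
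$$\rho(t_i)\le\tfrac23\rho(2m)+o(1)\qquad(i\to\infty).$$
Now $t_i\to\infty$, and the distance from $t_i$ to $2\Z$ tends to $0$. By \eqref{rho}, $\lambda\le\frac23\rho(2m)$. As this holds for every $m\ge1$, we get $\lambda\le\frac23\lambda$. Hence $\lambda=0$, and $T^f$ is rigid.
\end{proof}

\section{\bf The functional equation, proof of parts 1b), 2c), 2d)}\label{s:cob}

By Lemma~\ref{l:lift}, the three remaining parts are contained in the following statement.

\begin{prop}\label{p:cob}
Assume that $a_{n+1}$ is bounded on the (possibly finite or empty) set of $n$ for which $q_n$ is even. If \eqref{eq} has a measurable solution, then $\beta\in\Z\alpha+\Z$.
\end{prop}

\begin{proof}
Equation \eqref{eq} reads $\Delta_\beta F=\Delta_\alpha g$. Its left side is integer valued, so we may replace $g$ by $\lfloor g\rfloor$ and assume that $g$ is integer valued. Since translation is continuous for convergence in measure,
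$$\eps_n:=\sup_{|t|\le1/q_n}\mu(\Delta_tg\ne0)\longrightarrow0.$$
We will show that $u_n=u_n(\beta)\to0$, which suffices by Lemma~\ref{l:KL}.

Fix $n\ge2$, and let $m,N$ be integers such that
\begin{equation}\label{adm}
m\text{ is odd},\qquad m\ge q_n,\qquad1\le N\le q_{n+1},\qquad N\|m\alpha\|\le\tfrac12.
\end{equation}
Put $t=1/(2m)$ and $H=\Delta_t\Delta_\beta F^{(N)}$.

\medskip
{\it The support of $H$.} Summing \eqref{eq} along an orbit gives $\Delta_\beta F^{(N)}=\Delta_{N\alpha}g$. Thus $H=\Delta_{N\alpha}\Delta_tg$, and $\mu(H\ne0)\le2\eps_n$.

\medskip
{\it The size of $H$.} Let $r$ be an integer nearest to $q_n\beta$, and choose $0\le k<q_n$ with $kp_n\equiv r$ mod $q_n$. By \eqref{cf}, we have $\beta=k\alpha+\gamma$ mod $1$, where
$$|\gamma|\le\frac{\|q_n\beta\|}{q_n}+\frac1{q_{n+1}}=\frac{u_n+1}{q_{n+1}}.$$
The cocycle identity gives $\Delta_{k\alpha}F^{(N)}=\Delta_{N\alpha}F^{(k)}$. Therefore
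$$H(x)=\Delta_t\Delta_\gamma F^{(N)}(x+k\alpha)+\Delta_{N\alpha}\Delta_tF^{(k)}(x).$$
Apply Lemma~\ref{l:osc} with $q_{n+1}$ to the first term and with $q_n$ to the second:
$$\|H\|_\infty\le2\|\Delta_\gamma F^{(N)}\|_\infty+2\|\Delta_tF^{(k)}\|_\infty\le2(12+8u_n)+16\le40(1+u_n).$$

\medskip
{\it The $m$-th Fourier coefficient of $H$.} Since $m$ is odd, $|\widehat F(m)|=2/(\pi m)$. The operator $\Delta_t$ multiplies the $m$-th coefficient by $-2$. Using $2\|v\|\le|\sin\pi v|\le\pi\|v\|$ and $\|Nm\alpha\|=N\|m\alpha\|$, we find
$$|\widehat H(m)|=\frac2{\pi m}\cdot2\cdot2|\sin\pi m\beta|\cdot\frac{|\sin\pi Nm\alpha|}{|\sin\pi m\alpha|}\ \ge\ \frac{32}{\pi^2}\,\frac Nm\,\|m\beta\|.$$

\medskip
Since $|\widehat H(m)|\le\mu(H\ne0)\|H\|_\infty$, the three estimates show that, under \eqref{adm},
\begin{equation}\label{key}
\frac Nm\,\|m\beta\|\le80\,\eps_n(1+u_n).
\end{equation}

If $q_n$ is odd, take $m=q_n$ and $N=\lfloor q_{n+1}/2\rfloor\ge q_{n+1}/3$. Then \eqref{adm} holds by \eqref{cf}, and \eqref{key} gives $u_n\le240\,\eps_n(1+u_n)$. Hence $u_n\to0$ along the odd denominators.

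If $q_n$ is even, then $q_{n-1}$ is odd. Take $m=q_n+q_{n-1}\le2q_n$ and $N=q_n/2$. By \eqref{cf} and the alternation of signs, $\|m\alpha\|<1/q_n$, so \eqref{adm} holds. By assumption, $q_{n+1}/q_n$ is bounded for these $n$, hence so is $u_n$. Now \eqref{key} and the odd case give
$$\|q_n\beta\|\le\|m\beta\|+\|q_{n-1}\beta\|\le320\,\eps_n(1+u_n)+u_{n-1}\longrightarrow0.$$
As $q_{n+1}/q_n$ is bounded, $u_n\to0$ along the even denominators too.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
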